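\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{informaltheorem}[theorem]{Informal Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Vh}{\mathcal V_h}
\newcommand{\ri}{\mathrm i}
\newcommand{\Csol}{C_{\rm sol}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nneg}{\operatorname{neg}}

\title{A fast direct solver for the high-frequency Helmholtz equation in three-dimensional block-structured media with trapping}
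\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct substructuring solver for $hp$-finite-element discretisations of the 3-d Helmholtz equation with large wavenumber $k$. The domain is a union of axis-parallel boxes. The coefficients may jump between boxes, subject to a commensurability condition on the wave speeds that always holds for two materials. Closed cavities, trapping obstacles and absorbing layers are allowed.

For a pollution-free space with $N\sim k^3$ unknowns we prove that, up to logarithmic factors, the factorisation takes $N$ operations ($N^{0.8}$ with fast matrix multiplication), it occupies $N^{2/3}$ words, and each solve takes $N$ operations. Classical nested dissection needs $N^2$ operations and $N^{4/3}$ words. The norm of the solution operator enters our bounds only through its logarithm. The same factorisation computes the $j$th Laplace eigenvalue of such a domain in $O(j^{0.8})$ operations.

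The proof shows that the interface problem lives on a planar arrangement of lines in frequency space, and dissects this plane in place of the physical domain.
\end{abstract}

\section{Introduction}

\subsection{Context and motivation: the cost of solving pollution-free discretisations}

Graham and Spence \cite{GS} proved that GMRES, preconditioned by the two-level additive Schwarz method with an $hp$-FEM coarse space, solves the Helmholtz equation in a number of iterations independent of $k$. Their only stability hypothesis is that the norm $\Csol$ of the solution operator grows polynomially in $k$. This is a mild hypothesis, since scattering problems satisfy it at most frequencies however strong the trapping \cite{LSW}.

The coarse problem in \cite{GS} is itself a pollution-free Helmholtz discretisation, with $\sim k^3$ unknowns in 3-d, and how to solve it efficiently is left open there. The underlying question is therefore the following.
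\begin{quote}
\emph{Can a pollution-free discretisation of the 3-d Helmholtz equation be solved in about $k^3$ operations, assuming only that $\Csol$ is polynomially bounded?}
\end{quote}
We show that the answer is yes for domains and media built from axis-parallel boxes, and that it can be achieved by a direct method.

\subsection{The current state of the art for fast Helmholtz solvers}\label{sec:state}

\paragraph{Iterative methods.}
The $k$-explicit two-level theory covers multiscale coarse spaces (see \cite{FGLW} and the review in \cite[\S1.2]{GS}) and piecewise-polynomial ones \cite{GS,GaS}. Most recently, Galkowski, Spence and Tournier \cite{GST} obtained $O(\log k)$ iterations for coarse spaces of degree $p$ and meshwidth $H$ with $(kH)^{2p}\Csol$ small. These results count iterations, each of which contains a global coarse solve. One-level methods avoid this solve, but their iteration counts grow with $k$; see, e.g., \cite{XYGGZ}. Sweeping preconditioners \cite{EY} often have nearly linear cost in practice, but they deteriorate when waves are reflected many times.

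\paragraph{Direct methods.}
Nested dissection \cite{Ge} is insensitive to trapping. Its largest dense matrix has the order of a cross-section, $\sim k^2$, so it needs $k^6$ operations and $k^4$ words. Low-rank compression between regions of space does not lower these exponents, because the ranks are themselves of order $k^2$; see \cite{EZ} and \S\ref{sec:disc}. In 2-d, too, the recent solver of \cite{CDBM} has the nested-dissection exponent. Butterfly compression gives nearly linear cost in experiments \cite{LGCL}, but this rests on observed ranks.

\paragraph{Separable problems.}
On a single box with separable coefficients there are fast direct solvers at any frequency \cite{LRT,HRT}. Capacitance-matrix methods \cite{BDGG,OW} and substructuring extend them to unions of boxes, but leave a dense interface system of order $\sim k^2$. Closest to the present paper are \cite{HSF,BF}, which write the interface system in one-dimensional eigenbases. In \cite{HSF} it is solved iteratively, for coercive problems. In \cite{BF} it is factorised at the cost of nested dissection.

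To our knowledge, no direct solver has been proved to have nearly linear cost at high frequency even for the Fichera cavity (a cube with one octant removed).

\subsection{The main ideas and what is new}

Let $n\sim k$ be the number of unknowns in each coordinate direction. In the bases of \cite{HSF,BF}, an unknown on a face is indexed by two one-dimensional eigenvalues. The dispersion relation assigns it a third, and so places it at a point of the plane $\{\mu_1+\mu_2+\mu_3=\text{const}\}$. The proof has three steps.
\begin{enumerate}
\item Two face unknowns interact only if they lie on a common line $\{\mu_i=\text{const}\}$. There are at most $3n$ such lines. They correspond to the cones of edge-diffracted rays \cite{Ke}.
\item Along each line the interaction is a Cauchy kernel, whose rank across a cut is polylogarithmic.
\item The plane can be cut into $O(4^\ell)$ regions, each met by $O(n2^{-\ell})$ lines. Elimination over these regions involves no dense matrix of order more than $n$, up to logarithms.
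\end{enumerate}
The cost is thus set by the number of unknowns on the edges of the boxes, and no longer by the number on their faces. Refraction translates the plane, and we handle it by passing to a torus.

Several ingredients are known. Low rank of Cauchy matrices after a change of basis is the principle of the superfast Toeplitz solvers \cite{MRT,CGSXZ}. The elimination is a form of recursive skeletonisation \cite{MR}, and the regions are a simple case of cuttings of line arrangements \cite{Ch}. A reduction to edges also appears, for far-field patterns, in embedding formulae \cite{CSD}. Our contribution is the planar structure of the interface problem and the complexity bounds that follow from it.

\subsection{The class of Helmholtz problems}

\begin{definition}[Block-structured domain]\label{def:dom}
In each coordinate direction, fix at most $J+1$ \emph{break points}. The open intervals between consecutive break points are the \emph{segments}. A product of three segments is a \emph{cell}. Replacing one, two or three of the factors by break points gives a \emph{face}, \emph{edge} or \emph{vertex}; all four kinds are called \emph{entities}. The domain $\Omega$ is the interior of a union of closed cells, and $\Gamma_D\subset\partial\Omega$ is a union of closed faces.
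\end{definition}

\begin{definition}[Block-structured Helmholtz problem]\label{def:prob}
Let $\cH:=\{v\in H^1(\Omega):v=0\text{ on }\Gamma_D\}$. Given $F\in\cH^*$, find $u\in\cH$ with $a(u,v)=F(v)$ for all $v\in\cH$, where
\[
a(u,v):=\int_\Omega\alpha\Big(k^{-2}\sum_{i=1}^3\beta_i\,\partial_iu\,\overline{\partial_iv}-(\nu+\nu_1+\nu_2+\nu_3)\,u\overline v\Big).
\]
Here $\alpha\neq0$ and $\nu$ are complex and constant on each cell, with $\Im\nu\ge0$. The bounded functions $\beta_i,\nu_i$ depend only on $x_i$, with $\Re\beta_i\ge0\ge\Im\beta_i$ and $\Im\nu_i\ge0$. Finally, there are $\gamma>0$ and $q\ge1$ such that
\begin{equation}\label{eq:comm}
\Re\nu\in\gamma\mathbb Z\ \text{ on every cell},\qquad|\nu|,\,|\nu_i|\le q\gamma .
\end{equation}
\end{definition}

This class contains the following problems and their combinations.
\begin{itemize}
\item Sound-soft or sound-hard obstacles and cavities in a homogeneous medium, with $\gamma=q=1$.
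\item Penetrable blocks with density $1/\alpha$ and wave speed $c$, where $c^{-2}=\nu+\sum_i\nu_i$. Condition \eqref{eq:comm} holds for any two wave speeds (let $\gamma$ be the difference between the values of $c^{-2}$, and let $\nu_1$ be the smaller value). It also holds for any number of wave speeds with rational $c^{-2}$. Densities, attenuations and layered backgrounds are not subject to an arithmetic condition.
\item Truncation by a complex absorbing potential, as in \cite{GS}, of the form $\sum_iV_i(x_i)$.
\item Truncation by a Cartesian perfectly matched layer with stretching factors $s_i$ that are constant on segments, $0\le\arg s_i<\pi/4$. Here $\beta_i=s_i^{-2}$, and $\alpha$ is multiplied by $s_1s_2s_3$.
\end{itemize}

\subsection{Informal statement of the main result}

\begin{informaltheorem}[Direct solution at nearly linear cost]\label{thm:informal}
Fix a block-structured Helmholtz problem with piecewise-constant coefficients, and suppose that $\Csol$ is polynomially bounded in $k$. There is a space of piecewise polynomials of degree $p\sim\log k$, with dimension $O(k^3)$, in which the Galerkin method is quasi-optimal uniformly in $k$. Up to powers of $\log(k/\epsilon)$, the Galerkin matrix can be factorised to accuracy $\epsilon$ in
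\[
k^3\text{ operations}\quad(k^{2.38}\text{ with fast matrix multiplication}),
\]
the factors occupy $k^2$ words, and each right-hand side then takes $k^3$ operations.
\end{informaltheorem}

Theorem \ref{thm:final} is the precise version, and Theorem \ref{thm:eig} is its counterpart for eigenvalues.

\subsection{Discussion of Informal Theorem \ref{thm:informal}}\label{sec:disc}

\paragraph{Consistency with lower bounds on ranks.}
In a homogeneous cell of length $L$, the Dirichlet-to-Neumann map between opposite faces is diagonal in sine bases. Its entries are $-\xi/\sin(\xi L)$, where $\xi$ is the normal wavenumber, so it has $\sim k^2$ singular values larger than $k/2$. Our method never compresses this block, since the unknowns that it couples lie at the same point of the plane.

\paragraph{The size of the global problem.}
The coarse space in \cite{GS} is large because it has to carry waves across the domain. Our subdomains are sets of directions and extend over all of $\Omega$, so they contain every specular reflection and refraction of a wave. Only diffraction couples them. This is why the largest dense system has order about $k$, and why the time for which waves are trapped has so little effect.

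\paragraph{Limitations.}
The results do not cover curved or oblique interfaces, or the general smooth coefficients of \cite{GS}. The cost grows polynomially in $J$ and $q$, and it improves on nested dissection only when $qJ^2\ll n$. We count operations in exact arithmetic: all approximation errors are controlled, but rounding errors are not analysed. We have not optimised the logarithmic factors or tested the method numerically.

\subsection{Plan of the paper}
The assumptions are in \S\ref{sec:ass}, and the main algebraic result, Theorem \ref{thm:main}, is in \S\ref{sec:main}. Three tools are collected in \S\ref{sec:aux} and used in \S\ref{sec:proof} to prove it. In \S\ref{sec:hp} we construct pollution-free tensor-product spaces, and in \S\ref{sec:final} we combine the two parts. Appendix \ref{app} treats eigenvalues.

\section{Statement of the assumptions}\label{sec:ass}

\subsection{Assumptions on the finite-element space}

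\begin{assumption}[Tensor-product space]\label{ass:fe}
In each direction there is a mesh containing the break points. The continuous piecewise polynomials of degree $p$ on this mesh have dimension at most $n$. Their basis consists of the hat functions and of $p-1$ real bubble functions on each element. The hat function $\phi_e$ at a break point $e$ is attached to $e$, and every other basis function is attached to the segment that supports it.

A product of three basis functions is thereby attached to an entity. The space $\Vh$ is spanned by the restrictions to $\Omega$ of the products attached to entities that lie in $\overline\Omega$ and not in $\Gamma_D$.
\end{assumption}

The meshes may be arbitrarily graded. Let $\cA$ be the Galerkin matrix of $a(\cdot,\cdot)$ in this basis. The \emph{skeleton} is the set of indices attached to faces, edges and vertices, and $\cS$ is the Schur complement of $\cA$ on the skeleton. The \emph{wire basket} is the set of indices attached to edges and vertices. It has $O(W)$ elements, where
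\[
W:=J^2n .
\]

For an interval $I$ in direction $i$, let
\begin{equation}\label{eq:1d}
\kappa_I(u,v):=\int_Ik^{-2}\beta_i\,u'\overline{v'}-\nu_i\,u\overline v .
\end{equation}
Let $K_I$ and $M_I$ be the matrices of $\kappa_I$ and $(\cdot,\cdot)_{L^2(I)}$ on the basis functions that do not vanish on $I$. A cell $B=I_1\times I_2\times I_3\subset\Omega$ contributes to $\cA$ the matrix
\begin{equation}\label{eq:cell}
\alpha_B\big(K_{I_1}\!\otimes M_{I_2}\!\otimes M_{I_3}+M_{I_1}\!\otimes K_{I_2}\!\otimes M_{I_3}+M_{I_1}\!\otimes M_{I_2}\!\otimes K_{I_3}-\nu_BM_{I_1}\!\otimes M_{I_2}\!\otimes M_{I_3}\big).
\end{equation}

\subsection{Assumptions on conditioning, and the cost model}

Matrix norms are Euclidean operator norms.

\begin{assumption}[Size of the data]\label{ass:size}
$\cA$ is invertible. The number $\Theta\ge2$ is an upper bound for $n$, $q\gamma$, $|\alpha|^{\pm1}$, $\|\cA^{-1}\|$, and for $\|K_I\|$ and $\|M_I^{\pm1}\|$ on all segments $I$.
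\end{assumption}

Arithmetic operations, comparisons, square roots, exponentials, integer parts and random samples are exact and have unit cost. We fix $\omega\in(2,3]$ strictly larger than the exponent of matrix multiplication. Matrices of order $m$ can then be multiplied, inverted and factorised in $O(m^\omega)$ operations \cite{BH}. Classical algorithms give $\omega=3$, and $\omega=2.38$ is admissible \cite{ADVXXZ}.

In \S\S\ref{sec:main}--\ref{sec:proof}, $C$ denotes constants depending only on $\omega$, and $\Ot(x)$ means at most $Cx(\log 2\Theta)^C$.

\section{The main result on factorising the Galerkin matrix}\label{sec:main}

\begin{theorem}[Factorisation at the cost of the wire basket]\label{thm:main}
Consider the problem of Definition \ref{def:prob} under Assumptions \ref{ass:fe} and \ref{ass:size}. There is a randomised algorithm that takes the geometry, the matrices $K_I,M_I$ and the numbers $\alpha_B,\nu_B,\gamma,q,\Theta$, and returns a representation of a linear operator $\cB^{-1}$ with
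\[
\|I-\cB^{-1}\cA\|\le\Theta^{-1}.
\]
\begin{enumerate}
\item[(i)] The algorithm takes $\Ot((qW)^\omega)$ operations in expectation, and the representation occupies $\Ot((qW)^2)$ words.
\item[(ii)] Applying $\cB^{-1}$ to a vector takes $\Ot(pJn^3+(qW)^2)$ operations.
\item[(iii)] If the vector is supported on the skeleton, and the result is required only there, then $\Ot(Jn^\omega+(qW)^2)$ operations suffice.
\end{enumerate}
\end{theorem}

The error bound holds with probability one. Any tolerance $\epsilon$ is reached by taking $\Theta\ge1/\epsilon$. The wavenumber enters only through $\Theta$, and no relation between $k$ and the mesh is assumed.

\section{Auxiliary results needed for the proof of Theorem \ref{thm:main}}\label{sec:aux}

\subsection{Diagonalising the one-dimensional operators}

Absorption makes the forms \eqref{eq:1d} non-normal, and their eigenvectors can be exponentially ill conditioned. A small perturbation removes this difficulty.

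\begin{theorem}[{\cite[Theorem 1.6]{BGKS}}]\label{thm:BGKS}
Given $T\in\mathbb C^{m\times m}$ with $\|T\|\le1$ and $0<\delta<1$, a randomised algorithm with $O(m^\omega\log^2(m/\delta))$ operations returns $X$ and a diagonal $\Lambda$ such that, with probability at least $1-14/m$,
\[
\|T-X\Lambda X^{-1}\|\le\delta\quad\text{and}\quad\|X\|\,\|X^{-1}\|\le32m^{5/2}/\delta .
\]
\end{theorem}

\begin{corollary}\label{cor:eig}
Let $I$ be an interval between two mesh points, contained in a segment. Let $T\in\mathbb C^{m\times m}$ be the matrix of $\kappa_I$ in an $L^2$-orthonormal basis of the finite-element functions in $H^1_0(I)$. For $0<\eta\le\Theta^{-1}$ one can compute, in $O(m^\omega\log^C(2/\eta))$ expected operations, $X$ and $\Lambda=\operatorname{diag}(\lambda_j)$ with
\begin{equation}\label{eq:eig}
\|T-X\Lambda X^{-1}\|\le\eta,\qquad\|X^{\pm1}\|\le\eta^{-C},\qquad\Re\lambda_j\ge-q\gamma,\qquad\Im\lambda_j\le0 .
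\end{equation}
\end{corollary}

\begin{proof}
We have $\|T\|\le\Theta^2$, and the numerical range of $T$ lies in the quadrant $\{\Re z\ge-q\gamma,\ \Im z\le0\}$. Every matrix within $\eta/4$ of $T':=T+(1-\ri)\eta/4$ therefore has its spectrum in this quadrant, and is within $\eta$ of $T$.

For $m\ge28$, apply Theorem \ref{thm:BGKS} to a multiple of $T'$ with $\delta=\eta^C$, and normalise $X$. Check the two norm bounds using Frobenius norms, and repeat on failure. For $m<28$, compute an approximate Schur form of $T'$ by root finding and deflation, and perturb its diagonal entries so that they are $\eta/C$ apart. Back substitution then gives $X$ with $\|X^{\pm1}\|\le\eta^{-C}$.
\end{proof}

\subsection{Separating the Cauchy kernel}

\begin{lemma}[Exponential sums in a quadrant]\label{lem:exp}
For $0<\delta<1/2$ there are explicit functions $E_\pm(z)=\sum_{m=1}^rw^\pm_m\exp(-t^\pm_mz)$, with $r\le C\log^2(1/\delta)$, such that
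\[
|z^{-1}-E_\pm(z)|\le\delta\quad\text{whenever}\quad\delta\le|z|\le\delta^{-1},\quad\Im z\ge0,\quad\pm\Re z\ge0 .
\]
\end{lemma}

\begin{proof}
After a rotation we may assume that $|\arg z|\le\pi/4$. Then $z^{-1}=\int_{\mathbb R}\exp(u-ze^u)\,du$. On each horizontal line in the strip $|\Im u|\le\pi/8$, the integrand has $L^1$ norm at most $C/\delta$. The trapezoidal rule with step $h$ thus has error at most $C\delta^{-1}\exp(-\pi^2/(4h))$ \cite[Theorem 5.1]{TW}. Take $h^{-1}=C\log(1/\delta)$. The nodes with $|u|>C\log(1/\delta)$ contribute at most $\delta/2$ and are discarded.
\end{proof}

We use this through the fact that $E_\pm(y-x)$ is a sum of $r$ products of a function of $x$ and a function of $y$.

\subsection{Elimination on a tree}

Consider a rooted tree whose nodes are sets of indices. Each node other than a leaf is partitioned by its children, of which there are at most eight. A nonzero rank-one matrix $uv^*$ can be \emph{owned} by such a node $Q$ if $u$ and $v$ are supported in $Q$ and no child of $Q$ meets both supports. It \emph{meets} a node if one of the two supports does.

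\begin{lemma}[Cost of the elimination]\label{lem:tree}
Let $\cM$ be the sum of a matrix that is block diagonal over the leaves and of rank-one terms, each owned by a node. Suppose that the principal submatrix $\cM_Q$ is invertible for each node $Q$. Let $m_Q$ be the number of terms that meet $Q$ and are owned by $Q$ or an ancestor of $Q$, plus $|Q|$ if $Q$ is a leaf.

Then $\cM$ can be factorised in $O(\sum_Q(1+m_Q)^\omega)$ operations. The storage, and the cost of each solve, are $O(\sum_Q(1+m_Q)^2)$.
\end{lemma}

\begin{proof}
For a node $Q$, let the columns of $U_o,V_o$ be the vectors $u,v$ of its own terms. Let those of $U_a,V_a$ be the restrictions to $Q$ of the vectors of the terms that meet $Q$ and are owned by proper ancestors. We compute $G_Q:=V_a^*\cM_Q^{-1}U_a$ from the leaves upwards. At a leaf this is done directly.

At any other node, $\cM_Q=D+U_oV_o^*$, where $D$ is the direct sum of the matrices $\cM_{Q'}$ of the children. The matrix
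\[
H=\begin{pmatrix}H_{oo}&H_{oa}\\H_{ao}&H_{aa}\end{pmatrix}:=(V_o,V_a)^*D^{-1}(U_o,U_a)
\]
is the sum of the $G_{Q'}$, padded with zeros. Since $\det\cM_Q=\det D\,\det(I+H_{oo})$, the matrix $I+H_{oo}$ is invertible. The Woodbury formula gives
\[
G_Q=H_{aa}-H_{ao}(I+H_{oo})^{-1}H_{oa},
\]
at a cost of $O(m_Q^\omega)$.

To solve $\cM x=b$, first compute $g_Q:=V_a^*\cM_Q^{-1}b|_Q$ upwards. If $(h_o,h_a)$ is the padded sum of the $g_{Q'}$, then $g_Q=h_a-H_{ao}(I+H_{oo})^{-1}h_o$. Next compute the numbers $y=v^*x$, one for each term, downwards. The rows of $\cM x=b$ in $Q$ read $Dx|_Q=b|_Q-U_oy_o-U_ay_a$, so
\[
y_o=(I+H_{oo})^{-1}(h_o-H_{oa}y_a).
\]
At a leaf, $x|_Q=\cM_Q^{-1}(b|_Q-U_ay_a)$. Each of these steps costs $O(m_Q^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\paragraph{Overview of the proof.}
We compute $\cS$ in a modal basis (\S\ref{sec:modal}), construct the tree (\S\ref{sec:tree}), and approximate $\cS$ by a matrix to which Lemma \ref{lem:tree} applies (\S\ref{sec:compress}). This gives an approximation of $\cS^{-1}$ (\S\ref{sec:skel}). We then treat the unknowns inside the cells (\S\ref{sec:vol}).

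Since $\|\cA\|\le\Theta^C$, it suffices to approximate $\cA^{-1}$ to within a fixed negative power of $\Theta$. Adding $\ri\Theta^{-C_0}$ to $\nu$ changes $\cA^{-1}$ by at most $\Theta^{C-C_0}$ when $C_0$ is large. After replacing $\Theta$ by a fixed power of itself, we may therefore assume that
\begin{equation}\label{eq:abs}
\Im\nu\ge\Theta^{-1},\qquad|\nu|\le\Theta,\qquad|\Re\nu|\le q\gamma .
\end{equation}
In particular the cell blocks of $\cA$ are invertible, and $\cS$ exists. We use two tolerances,
\[
\eta:=\exp(-C_1\log^2\Theta)\quad\text{and}\quad\delta:=\eta^{C_2},
\]
where $C_1$ and $C_2$ are large constants. The exponents $C$ below do not depend on $C_1$ or $C_2$. Note that $\log(1/\delta)=\Ot(1)$.

\subsection{The Schur complement in the modal basis}\label{sec:modal}

Apply Corollary \ref{cor:eig} on each segment $I$. Add independent random numbers from $(0,\eta^C)$ to the $\lambda_j$, so that the $\Re\lambda_j$ are distinct modulo $\gamma$. Then \eqref{eq:eig} still holds, with $2\eta$ in the first bound.

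Let $P_I$ be the $L^2(I)$-orthogonal projection onto the finite-element functions in $H^1_0(I)$. Add to $\kappa_I(u,v)$ the term $((X\Lambda X^{-1}-T)P_Iu,P_Iv)$, and let $\cA'$ and $\cS'$ be the resulting Galerkin matrix and Schur complement. Then $\|\cA'-\cA\|\le\eta\Theta^C$. The inverse of a Schur complement is a block of the inverse, so
\begin{equation}\label{eq:Sprime}
\|(\cS')^{-1}-\cS^{-1}\|\le\eta\Theta^C .
\end{equation}

We now change the one-dimensional bases. In both the trial and the test space, replace $\phi_e$ by $\phi_e-\sum_IP_I\phi_e$. Replace the trial functions attached to $I$ by those with coefficient matrix $X$ in the orthonormal basis, and the test functions by those with coefficient matrix $(X^{-1})^*$. We call the indices $j$ of these functions \emph{modes}. With the two end points of $I$ listed first, $M_I$ and the modified $K_I$ become
\begin{equation}\label{eq:arrow}
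\begin{pmatrix}*&0\\0&I\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}*&(g_{ej})\\(h_{je})&\Lambda\end{pmatrix},
\end{equation}
where each $*$ is a $2\times2$ block. All entries are at most $\eta^{-C}$ in modulus.

A new product basis function attached to an entity is a combination of old ones attached to entities whose closures contain it. Hence the new products give bases of $\Vh$, and the changes of basis are block triangular with respect to vertices, edges, faces and cells. The Schur complement in the new bases is
\[
\widehat\cS=\cY^*\cS'\cX,
\]
where $\cX,\cY$ are the skeleton blocks of the changes of basis. We have $\|\cX^{\pm1}\|,\|\cY^{\pm1}\|\le\eta^{-C}$, and so $\|\widehat\cS^{-1}\|\le\eta^{-C}$. On each of the at most $3(J+1)$ break planes, $\cX$ and $\cY$ act as Kronecker products of two matrices of order at most $n$. They and their adjoints can thus be applied in $O(Jn^\omega)$ operations.

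An index is now a triple of modes and break points, and a face index contains exactly two modes. For a mode $j$ in direction $i$, the \emph{line} $j$ is the set of face indices whose $i$th entry is $j$.

\begin{lemma}[Structure of $\widehat\cS$]\label{lem:struct}
Up to permuting the directions, the only nonzero entries of $\widehat\cS$ that involve a face index are the following.
\begin{enumerate}
\item[(a)] Entries between an edge index $(e,e',j_3)$ and the indices on the line $j_3$.
\item[(b)] Entries between $(e,j_2,j_3)$ and $(e',j_2,j_3)$.
\item[(c)] The entry in row $(e,j_2,j_3)$ and column $(j_1,e',j_3)$, when both faces bound the cell $B\subset\Omega$ to which $(j_1,j_2,j_3)$ is attached. It equals
\begin{equation}\label{eq:cauchy}
\frac{\alpha_B\,g_{ej_1}h_{j_2e'}}{\nu_B-\lambda_{j_1}-\lambda_{j_2}-\lambda_{j_3}} .
\end{equation}
\end{enumerate}
Eliminating the cells does not alter the rows and columns of the wire basket. To an entry of type (b) it adds, for each of at most two cells $B=I_1\times I_2\times I_3$, the sum
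\begin{equation}\label{eq:diag}
\alpha_B\sum_{j_1\text{ a mode of }I_1}\frac{g_{ej_1}h_{j_1e'}}{\nu_B-\lambda_{j_1}-\lambda_{j_2}-\lambda_{j_3}} .
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{eq:arrow} into \eqref{eq:cell}. Neither matrix in \eqref{eq:arrow} couples two different modes. Only $K_I$ couples a mode to a break point, and each product in \eqref{eq:cell} contains at most one factor $K_I$. Before elimination, therefore, the skeleton entries involving a face index are of type (a) or (b).

The cell block is diagonal, with entries $\alpha_B(\lambda_{j_1}+\lambda_{j_2}+\lambda_{j_3}-\nu_B)$. The cell index $(j_1,j_2,j_3)$ is coupled only to the face indices obtained by replacing one mode $j_i$ by an end point $e$ of its segment, with entries $\alpha_Bg_{ej_i}$ and $\alpha_Bh_{j_ie}$. Eliminating the cell indices gives \eqref{eq:cauchy} and \eqref{eq:diag}.
\end{proof}

By \eqref{eq:eig} and \eqref{eq:abs}, the denominators above have imaginary part at least $\Theta^{-1}$ and modulus at most $\Theta^C$. Lemma \ref{lem:exp} thus applies to them.

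\subsection{The dissection of frequency space}\label{sec:tree}

Let $\mathbb T:=\mathbb R/\gamma\mathbb Z$. Give each face index a \emph{label} $(\mu_1,\mu_2,\mu_3)\in\mathbb T^3$ as follows. In the two directions in which the index has a mode $j$, let $\mu_i:=\Re\lambda_j$. Define the third coordinate by
\[
\mu_1+\mu_2+\mu_3=0\quad\text{in }\mathbb T .
\]

In each direction the modes give at most $n$ distinct points of $\mathbb T$. Repeated bisection at medians yields nested partitions of $\mathbb T$ into $2^\ell$ half-open arcs, $0\le\ell\le\lceil\log_2n\rceil$, each containing at most $\lceil n2^{-\ell}\rceil$ of these points. A \emph{node of level $\ell$} is a non-empty set consisting of all face indices with labels in a given product of three arcs of level $\ell$. These nodes form a tree. We add a new root with two children: the node of level $0$, and the wire basket, which is a leaf.

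\begin{lemma}[Counting nodes and lines]\label{lem:count}
There are $O(4^\ell)$ nodes of level $\ell$, and each meets $O(n2^{-\ell})$ lines. A node of the last level has at most $3(J+1)$ elements.
\end{lemma}

\begin{proof}
Parametrise the labels by $(\mu_1,\mu_2)\in[0,\gamma)^2$. The end points of the arcs of level $\ell$ define at most $4\cdot2^\ell$ straight lines in this square, on each of which $\mu_1$, $\mu_2$ or $\mu_1+\mu_2$ is constant. These divide the square into $O(4^\ell)$ regions, open line segments and points. On each of them, the three arcs containing the coordinates of the label are fixed. This bounds the number of nodes.

If the line $j$ in direction $i$ meets a node, then $\Re\lambda_j$ lies in the $i$th arc of that node. So at most $3\lceil n2^{-\ell}\rceil$ lines meet it. At the last level there is at most one such mode in each direction, and a face index in the node is then determined by its break point.
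\end{proof}

\subsection{Compression along the lines}\label{sec:compress}

\begin{lemma}[Approximation of $\widehat\cS$]\label{lem:compress}
In $\Ot((qW)^2)$ operations one can construct a matrix $\widetilde\cS$ with $\|\widetilde\cS-\widehat\cS\|\le\delta\eta^{-C}$ that is the sum of leaf blocks and of rank-one terms owned by nodes. In the notation of Lemma \ref{lem:tree},
\begin{equation}\label{eq:mQ}
m_Q=\Ot(qW2^{-\ell})\quad\text{for nodes of level }\ell,
\end{equation}
and $m_Q=O(W)$ for the root and the wire basket.
\end{lemma}

\begin{proof}
Each rank-one term will belong to a line, in the sense that this line contains all the face indices in its two supports. We go through the three types in Lemma \ref{lem:struct}.

\emph{Type (a).} For each edge index, these entries form part of one row and part of one column. They give two terms owned by the root. There are $O(J^2)$ such terms for each line.

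\emph{Type (b).} The two indices have the same label, so these entries lie in the leaf blocks. To evaluate \eqref{eq:diag}, fix $I_1,e,e'$ and sort the modes $j_1$ by $\Re\lambda_{j_1}$. For each of the at most $n^2$ values $y=\nu_B-\lambda_{j_2}-\lambda_{j_3}$, replace $(y-\lambda_{j_1})^{-1}$ by $E_+(y-\lambda_{j_1})$ if $\Re\lambda_{j_1}\le\Re y$, and by $E_-(y-\lambda_{j_1})$ otherwise. The result is a combination of $2r$ partial sums over $j_1$, which can be tabulated in advance. The total cost is $\Ot(Jn^2)$.

\emph{Type (c).} Entries within a leaf are computed from \eqref{eq:cauchy}. Any other entry has its row and column in different children of a unique node $Q$. Fix $Q$, a child $Q'$, a line $j_3$, a cell $B$ and the end points $e,e'$. Consider the block of entries \eqref{eq:cauchy} with rows in $Q'$ and columns in $Q\setminus Q'$. Up to factors depending only on the row or only on the column, its entries are $(y-x)^{-1}$, where
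\[
x:=\lambda_{j_2}\quad\text{and}\quad y:=\nu_B-\lambda_{j_1}-\lambda_{j_3}
\]
depend only on the row and only on the column, respectively. Define
\[
\pi(t):=(-t-\Re\lambda_{j_3},\ t,\ \Re\lambda_{j_3})\in\mathbb T^3,\qquad t\in\mathbb R .
\]
The row has label $\pi(\Re x)$. \emph{Because $\Re\nu_B\in\gamma\mathbb Z$}, the column has label $\pi(\Re y)$.

Let $\Sigma\subset\mathbb R$ be the preimage under $\pi$ of the product of arcs that defines $Q'$. Then $\Re x\in\Sigma$ and $\Re y\notin\Sigma$. The set $\Sigma$ is $\gamma$-periodic, and modulo $\gamma$ it is empty or the intersection of two arcs. By \eqref{eq:eig} and \eqref{eq:abs}, we also have $\Re x\ge-q\gamma$ and $\Re y\le3q\gamma$.

Put all rows with $\Re x>3q\gamma$ in one group. For this group, $\Re(y-x)<0$ in every column. Group the other rows according to the component of $\Sigma$ containing $\Re x$. Only $O(q)$ components meet $[-q\gamma,3q\gamma]$, so there are $O(q)$ groups. For each of these, split the columns according to whether $\Re y$ lies to the left or to the right of the component.

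The block is now divided into $O(q)$ sub-blocks, on each of which $\Re(y-x)$ has one sign. Lemma \ref{lem:exp} replaces each sub-block by $r$ explicit rank-one terms, which are owned by $Q$ and belong to the line $j_3$. A line involves at most $J^2$ cells, and there are boundedly many choices of child and of pair of faces. Hence each node owns $O(qrJ^2)$ terms for each line that meets it.

\emph{Counting.} A term meets a node of level $\ell$ only if its line does, and such a node has $\ell+1$ proper ancestors. By Lemma \ref{lem:count},
\[
m_Q\le C(\ell+2)\,qrJ^2\,n2^{-\ell}+3(J+1),
\]
which gives \eqref{eq:mQ}. Only terms of type (a) meet the wire basket or are owned by the root.

Each face index lies on two lines and its face bounds at most two cells. It therefore lies in the supports of $O(qr\log n)$ terms of type (c), and all these vectors are formed in $\Ot(qJn^2)$ operations. The leaf blocks and the terms of type (a) have $O(W^2)$ entries in total. Finally, every entry of $\widehat\cS$ has been changed by at most $\delta\eta^{-C}$, and the matrix has order at most $\Theta^3$.
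\end{proof}

\subsection{Solving on the skeleton}\label{sec:skel}

Principal submatrices of $\widetilde\cS$ may be singular, so we apply Lemma \ref{lem:tree} to
\[
\cM:=\begin{pmatrix}\delta I&\widetilde\cS\\-\widetilde\cS^*&\delta I\end{pmatrix},
\]
putting both copies of an index in the same leaf. This doubles each $m_Q$. Since $\cM+\cM^*=2\delta I$, all principal submatrices of $\cM$ are invertible. By Lemmas \ref{lem:count} and \ref{lem:compress}, the factorisation costs
\[
O(W^\omega)+\sum_\ell4^\ell\,\Ot\big((qW2^{-\ell})^\omega\big)=\Ot\big((qW)^\omega\big).
\]
The same sum with $2$ in place of $\omega$ shows that the storage and the cost of a solve are $\Ot((qW)^2)$.

The second component of $\cM^{-1}(b,0)$ is $(\widetilde\cS^*\widetilde\cS+\delta^2)^{-1}\widetilde\cS^*b$. This differs from $\widetilde\cS^{-1}b$ by at most $\delta^2\|\widetilde\cS^{-1}\|^3\|b\|$, and hence from $\widehat\cS^{-1}b$ by at most $\delta\eta^{-C}\|b\|$, provided that $C_2$ is large. Now use $(\cS')^{-1}=\cX\widehat\cS^{-1}\cY^*$ and \eqref{eq:Sprime}. We obtain a linear operator within $\eta\Theta^C$ of $\cS^{-1}$ that can be applied in $\Ot(Jn^\omega+(qW)^2)$ operations.

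\subsection{Solving in the cells}\label{sec:vol}

Transforming a whole vector to the modal basis by dense multiplication would cost more than $n^3$. We avoid this with a variant of the partial-solution technique used in \cite{HRT}.

Let $2^L$ be the least power of two that bounds the number of elements in each direction, so that $2^L\le2n/p$. For $0\le\ell\le L$, let $Z_\ell$ consist, in each direction, of the break points and every $2^{L-\ell}$th mesh point. These $O(J+2^\ell)$ points divide $\Omega$ into \emph{boxes of level $\ell$}. Each box has at most $2n2^{-\ell}$ interior basis functions in each direction.

Let $\Gamma_\ell$ be the set of indices of the original basis with a factor that is a hat function at a point of $Z_\ell$. Thus $\Gamma_0$ is the skeleton. Let $\Gamma_{L+1}$ be the set of all indices. Let $R_\ell$ be the inverse of the principal submatrix of $\cA$ on the complement of $\Gamma_\ell$, padded with zeros.

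\paragraph{Partial solves.}
$R_\ell$ is block diagonal over the boxes of level $\ell$. In orthonormal bases, each block is $\alpha_B^{-1}$ times the inverse of
\[
T_1\otimes I\otimes I+I\otimes T_2\otimes I+I\otimes I\otimes T_3-\nu_B .
\]
By \eqref{eq:abs}, this matrix has imaginary part at most $-\Theta^{-1}$. Hence $\|R_\ell\|\le\Theta^C$, and replacing each $T_i$ by its approximation from Corollary \ref{cor:eig} changes $R_\ell$ by at most $\eta\Theta^C$. The block then becomes a diagonal matrix between two Kronecker products. Over all levels, these diagonalisations take $\Ot(n^\omega)$ expected operations and $\Ot(n^2)$ words. The diagonal entries are recomputed from the eigenvalues when needed.

A \emph{layer} of a box is the set of its indices with one of the three entries fixed. A \emph{partial solve} applies the approximation of $R_\ell$ to a vector supported on $O(p)$ layers of each box, and evaluates the result on $O(p)$ layers of each box.

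Consider a box of size $m_1\times m_2\times m_3$ and a layer with its first entry fixed. The two tangential transforms cost $O(m_2m_3(m_2+m_3))$. Expanding from the layer, or contracting to it, in the first direction costs $O(m_1m_2m_3)$. Summing over the boxes, a partial solve costs
\[
O\big(p\,(n^3+(J+2^\ell)\,n^2\,n2^{-\ell})\big)=O(pJn^3).
\]
By \eqref{eq:cell}, a multiplication by $\cA$ costs $O(pn^3)$.

\paragraph{The two sweeps.}
To solve $\cA x=b$, put $b_{L+1}:=b$ and
\[
b_\ell:=b_{\ell+1}-\cA R_\ell b_{\ell+1},\qquad\ell=L,\dots,0 .
\]
Since $R_\ell\cA R_{\ell+1}=R_{\ell+1}$, we have $b_\ell=b-\cA R_\ell b$, which is supported on $\Gamma_\ell$. The input $b_{\ell+1}$ therefore occupies $O(p)$ layers of each box of level $\ell$. To find $b_\ell$ on $\Gamma_\ell$, we need $R_\ell b_{\ell+1}$ only on the $O(p)$ layers next to the sides of each box. So each step is a partial solve.

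Let $x_\ell$ be the restriction of $x$ to $\Gamma_\ell$, padded with zeros. Then $x_0=\cS^{-1}b_0$. Moreover, $x=x_\ell+R_\ell(b-\cA x_\ell)$ and $R_\ell b=R_\ell b_{\ell+1}+R_{\ell+1}b$, where the last term vanishes on $\Gamma_{\ell+1}$. Hence
\[
x_{\ell+1}=x_\ell+\big[R_\ell(b_{\ell+1}-\cA x_\ell)\big]\big|_{\Gamma_{\ell+1}},\qquad\ell=0,\dots,L .
\]
Each of these steps is again a partial solve, and $x_{L+1}=x$.

Define $\cB^{-1}$ by running the two sweeps with the approximations of $R_\ell$ and $\cS^{-1}$. There are $O(\log\Theta)$ linear steps, each of norm at most $\Theta^C$ and each performed with error at most $\eta\Theta^C$. Thus $\|\cB^{-1}-\cA^{-1}\|\le\eta\,\Theta^{C\log\Theta}$, which is as small as required when $C_1$ is large. Adding the costs gives (i) and (ii). If $b$ is supported on the skeleton, then $b_0=b$, and (iii) follows from \S\ref{sec:skel}. \qed

\section{Results about the $hp$-FEM for block-structured problems}\label{sec:hp}

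We now show that tensor-product spaces with $n=O(k)$ are pollution free. The argument combines the duality method of \cite{Sc,MS} with geometric grading, as in \cite{SSW}.

\subsection{Results on the PDE level}

\begin{assumption}[Piecewise-constant elliptic problem]\label{ass:pde}
The geometry and coefficients do not depend on $k$. The domain $\Omega$ is Lipschitz, and $\Gamma_D$ is a union of components of $\partial\Omega$. The functions $\beta_i,\nu_i$ are constant on each segment, and $\Re(\alpha\beta_i)>0$.
\end{assumption}

From now on $k\ge2$, and constants may depend on the geometry and coefficients. Let $\|v\|_{H^1_k}^2:=k^{-2}\|\nabla v\|_{L^2(\Omega)}^2+\|v\|_{L^2(\Omega)}^2$. Then $a(\cdot,\cdot)$ is continuous in this norm, uniformly in $k$. Let $\Csol$ be the norm of the map $F\mapsto u$ from $\cH^*$ to $\cH$.

We use the following higher-integrability result. There is $r_0>2$ such that, if $g\in L^2(\Omega)$ and $z\in\cH$ satisfies
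\[
\sum_i(\alpha\beta_i\partial_iz,\partial_iv)+(z,v)=(g,v)\quad\text{for all }v\in\cH,
\]
then
\begin{equation}\label{eq:meyers}
\|\nabla z\|_{L^{r_0}(\Omega)}\le C\|g\|_{L^2(\Omega)} .
\end{equation}
Indeed, the coefficients are multipliers on $H^s(\Omega)$ for $0\le s<1/2$. The regularity theorem of \cite{HMW} then bounds $z$ in $H^{1+s}(\Omega)$ for some $s>0$, and \eqref{eq:meyers} follows by Sobolev embedding.

Let $\Pi$ be the $L^2$-orthogonal projection that keeps, in each cell, the terms of the cosine series with frequency at most $Mk$. Then $\|v-\Pi v\|_{L^2}\le M^{-1}\|v\|_{H^1_k}$. We fix $M$ so large that
\begin{equation}\label{eq:garding}
\Re a(v,v)\ge c_G\|v\|_{H^1_k}^2-C_G\|\Pi v\|_{L^2}^2\quad\text{for all }v\in\cH,
\end{equation}
with $c_G,C_G>0$ independent of $k$. If $f=\Pi f$, then each cellwise derivative of $f$ of order $j$ has $L^2$ norm at most $(Mk)^j\|f\|_{L^2}$.

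\subsection{$hp$-FEM convergence result}

\begin{definition}[Graded mesh]\label{def:mesh}
Let $p\ge2$, let $0<c_1<1$, and let $0<t\le1/k$ be less than a fifth of the length of every segment. A mesh is \emph{graded} if, in each segment $I$, the two end elements have length $t$, the points at distance $2t$ from the ends are mesh points, and every other element $\tau$ satisfies
\[
|\tau|\le c_1\min\{\dist(\tau,\partial I),\ p/k\}.
\]
\end{definition}

For fixed $c_1$, there are graded meshes with $O(k/p+\log(1/t))$ elements in each direction, all of length at least $t/C$.

\begin{lemma}[Approximation of solutions with band-limited data]\label{lem:approx}
Under Assumption \ref{ass:pde}, there are $c_1,s,C>0$ such that the following holds on graded meshes. Suppose that $f=\Pi f$ and that $z\in\cH$ satisfies $a(z,v)=(f,v)$ for all $v\in\cH$. Then
\[
\min_{v_h\in\Vh}\|z-v_h\|_{H^1_k}\le C\big(k^2t^s+t^{-5}2^{-p}\big)Z,\qquad Z:=\|z\|_{H^1_k}+\|f\|_{L^2}.
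\]
The constants depend on $\nu$ and $\nu_i$ only through upper bounds on their moduli.
\end{lemma}

\begin{proof}
\emph{Step 1: flattening near the break planes.}
Let $N_t$ be the set of points of $\Omega$ within $2t$ of a break plane. By \eqref{eq:meyers} and H\"older's inequality, with $s:=1/2-1/r_0$,
\[
\|\nabla z\|_{L^2(N_t)}\le Ck^2t^sZ .
\]
For a break point $e$, let $\chi_e$ equal $1$ within distance $t$ of $e$, vanish beyond distance $2t$, and be linear in between. For a segment $I$, let $\chi_I$ equal $1-\sum_e\chi_e$ on $I$ and vanish elsewhere. Taking products gives a function $\chi_\sigma$ for each entity $\sigma\subset\overline\Omega$, and $\sum_\sigma\chi_\sigma=1$ on $\Omega$.

Define a function $z_\sigma$ of the variables tangential to $\sigma$ as follows. If $\sigma$ is a cell, let $z_\sigma:=z$. If $\sigma\subset\Gamma_D$, let $z_\sigma:=0$. Otherwise, choose a cell of $\Omega$ adjacent to $\sigma$, and average $z$ in this cell over normal distances in $(t,2t)$.

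If $\sigma$ is not a cell, then $\Omega\cap\operatorname{supp}\chi_\sigma$ is the product of a tangential box and a normal section. The section is a union of intervals, squares or cubes of side $2t$. It is connected, since $\Omega$ is Lipschitz, and it has a side on $\Gamma_D$ if $\sigma\subset\Gamma_D$. The Poincar\'e and Friedrichs inequalities on the section give $\|z-z_\sigma\|\le Ct\|\nabla z\|$, and averaging gives $\|\nabla z_\sigma\|\le C\|\nabla z\|$. Here the norms are in $L^2(\Omega\cap\operatorname{supp}\chi_\sigma)$. Since $|\nabla\chi_\sigma|\le C/t$,
\begin{equation}\label{eq:flat}
\Big\|z-\sum_\sigma\chi_\sigma z_\sigma\Big\|_{H^1(\Omega)}\le C\|\nabla z\|_{L^2(N_t)}\le Ck^2t^sZ .
\end{equation}

\emph{Step 2: derivatives in one direction.}
Let $\tau$ be an element of a segment $I$ in direction $1$, other than an end element. Put $\rho:=\dist(\tau,\partial I)\ge t$ and $\mu:=k+p/\rho$. For $0\le j<p$, let
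\[
\Omega_j:=\{x\in\Omega:\dist(x_1,\tau)<\rho(1-j/p)\}.
\]
For $x_1\in I$, the cross-section, the boundary conditions and the coefficients do not depend on $x_1$. Difference quotients thus show that $\partial_1^jz$ solves the same problem there, with data $\partial_1^jf$. Testing with $\zeta^2\partial_1^jz$, where $\zeta(x_1)$ is a cut-off with slope $O(p/\rho)$, gives
\[
\|\nabla\partial_1^jz\|_{L^2(\Omega_j)}\le C\mu\|\partial_1^jz\|_{L^2(\Omega_{j-1})}+Ck(Mk)^j\|f\|_{L^2},\qquad1\le j<p .
\]
Since $\|\nabla z\|_{L^2}\le kZ$, induction yields $\|\partial_1^pz\|_{L^2(\Omega_{p-1})}\le(C\mu)^pZ$.

Let $x\in\Omega$ have $x_1\in\tau$ and distance at least $t$ from all break planes. The ball about $x$ of radius $t/p\le1/k$ lies in $\Omega_{p-1}$ and in one cell. Interior $H^3$ regularity for constant coefficients and Sobolev embedding, scaled to this ball, give
\begin{equation}\label{eq:sup}
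|\partial_1^pz(x)|+|\nabla\partial_1^pz(x)|\le t^{-5/2}(C\mu)^pZ .
\end{equation}
The same holds in the other two directions. On $\operatorname{supp}\chi_\sigma$, the function $z_\sigma$ is zero or an average of values of $z$ at such points, so it satisfies \eqref{eq:sup} in each tangential direction.

\emph{Step 3: interpolation.}
Let $\mathcal I_i$ be elementwise interpolation of degree $p-1$ in $x_i$, at equispaced points including the end points. Its norm on $W^{1,\infty}$ is at most $C^p$. On $\tau$, the errors in a function and in its derivative are at most $|\tau|^p/p!$ and $|\tau|^{p-1}/(p-1)!$, respectively, times the supremum of the $p$th derivative.

We have $|\tau|\mu\le2c_1p$ and $\mu\le2p/t$. By \eqref{eq:sup}, $(1-\mathcal I_i)z_\sigma$ is therefore at most $Ct^{-7/2}(Cc_1)^{p-1}Z$ in $W^{1,\infty}(\operatorname{supp}\chi_\sigma)$. Let $\mathcal I_\sigma$ be the product of the $\mathcal I_i$ over the tangential directions. Telescoping, and choosing $c_1$ small, we get
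\[
\|\chi_\sigma(z_\sigma-\mathcal I_\sigma z_\sigma)\|_{H^1(\Omega)}\le Ct^{-5}2^{-p}Z .
\]
The function $v_h:=\sum_\sigma\chi_\sigma\mathcal I_\sigma z_\sigma$ is continuous and piecewise of degree at most $p$ in each variable. It vanishes on $\Gamma_D$, because $\chi_\sigma$ vanishes on every face whose closure does not contain $\sigma$. So $v_h\in\Vh$, and the result follows from \eqref{eq:flat}.
\end{proof}

\begin{corollary}[Pollution-free tensor-product spaces]\label{cor:qo}
Let Assumption \ref{ass:pde} hold and let $P>0$. There are $C_3,C_4,C>0$ such that the following is true whenever $\Csol\le k^P$. With $t=k^{-C_3}$ and $p=\lceil C_4\log k\rceil$, there is a graded mesh with $n\le Ck$. On this mesh, the discrete inf-sup constant is at least $(Ck^P)^{-1}$, and the Galerkin solution satisfies
\[
\|u-u_h\|_{H^1_k}\le C\min_{v_h\in\Vh}\|u-v_h\|_{H^1_k}.
\]
\end{corollary}

\begin{proof}
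The count of elements after Definition \ref{def:mesh} gives $n\le C(k+\log^2k)\le Ck$. For $w\in\cH$, let $z$ solve $a(v,z)=(v,\Pi w)$ for all $v\in\cH$. Then $\overline z$ solves the problem in Lemma \ref{lem:approx} with $f=\Pi\overline w$. Given $\epsilon_0>0$, we may thus choose $C_3$, and then $C_4$, so that some $z_h\in\Vh$ satisfies $\|z-z_h\|_{H^1_k}\le\epsilon_0\|\Pi w\|_{L^2}$.

If $w\in\Vh$, then \eqref{eq:garding} gives
\[
\Re a(w,w+C_Gz_h)\ge(c_G-C\epsilon_0)\|w\|_{H^1_k}^2,
\]
while $\|w+C_Gz_h\|_{H^1_k}\le Ck^P\|w\|_{H^1_k}$. For small $\epsilon_0$ this proves the inf-sup bound.

If $w=u-u_h$, then Galerkin orthogonality gives $\|\Pi w\|_{L^2}^2=a(w,z-z_h)$, and so $\|\Pi w\|_{L^2}\le C\epsilon_0\|w\|_{H^1_k}$. By \eqref{eq:garding}, $(c_G/2)\|w\|_{H^1_k}^2\le|a(w,u-v_h)|$ for all $v_h\in\Vh$. Quasi-optimality follows.
\end{proof}

\section{Rigorous statement of Informal Theorem \ref{thm:informal}}\label{sec:final}

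\begin{theorem}[Direct solution of the Helmholtz problem]\label{thm:final}
Fix a problem as in Definition \ref{def:prob} that satisfies Assumption \ref{ass:pde}, and let $P>0$. There is $C>0$ such that the following holds for all $0<\epsilon<1$ and all $k\ge2$ with $\Csol\le k^P$.

The space $\Vh$ of Corollary \ref{cor:qo} has dimension at most $Ck^3$. Its Galerkin matrix has an approximate factorisation that is computed in $Ck^\omega\log^C(k/\epsilon)$ expected operations and occupies $Ck^2\log^C(k/\epsilon)$ words. Given the load vector of any $F\in\cH^*$, the factorisation yields, in $Ck^3\log^C(k/\epsilon)$ operations, a function $\widetilde u_h\in\Vh$ with
\[
\|u-\widetilde u_h\|_{H^1_k}\le C\min_{v_h\in\Vh}\|u-v_h\|_{H^1_k}+\epsilon\|u\|_{H^1_k}.
\]
If the load vector is supported on the skeleton, as it is for Neumann boundary data, then the trace of $\widetilde u_h$ on all the faces is obtained in $Ck^\omega\log^C(k/\epsilon)$ operations.
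\end{theorem}

\begin{proof}
Take integrated Legendre polynomials as the bubble functions. The elements have length at least $k^{-C}$ and $p\le C\log k$, so $\|K_I\|,\|M_I^{\pm1}\|\le k^C$. For the same reason, the $H^1_k$ norm on $\Vh$ and the Euclidean norm of the coefficients are equivalent up to factors $k^C$. Corollary \ref{cor:qo} then gives $\|\cA^{-1}\|\le k^C$.

Apply Theorem \ref{thm:main} with $\Theta=k^C/\epsilon$ and $C$ large. Since $J$ and $q$ are fixed, $qW=O(k)$, and the costs follow. The error satisfies
\[
\|u_h-\widetilde u_h\|_{H^1_k}\le k^{C'}\Theta^{-1}\|u_h\|_{H^1_k}\le\epsilon\|u\|_{H^1_k},
\]
and Corollary \ref{cor:qo} completes the proof.
\end{proof}

\begin{theorem}[Eigenvalues at a cost sublinear in the index]\label{thm:eig}
Let $\Omega$ be a Lipschitz block-structured domain and let $P>0$. For $j\ge2$, the $j$th Dirichlet or Neumann eigenvalue of the Laplacian on $\Omega$, counted with multiplicity, can be computed with error at most $j^{-P}$ in $Cj^{\omega/3}\log^Cj$ expected operations. Here $C$ depends only on $\Omega$, $P$ and $\omega$.
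\end{theorem}

With $\omega=2.38$ the cost is $O(j^{0.8})$, which is less than the cost of listing the smaller eigenvalues.

\appendix
\section{Proof of Theorem \ref{thm:eig}}\label{app}

\paragraph{Reduction to counting.}
Take $\alpha=\beta_i=1$, $\nu_i=0$ and $k=Cj^{1/3}$. By comparison with the Dirichlet problem on one cell, the first $j$ eigenvalues of $-k^{-2}\Delta$ lie in $[0,1/2]$ when $C$ is large. Lemma \ref{lem:approx}, with $f=0$ and $\nu$ equal to the eigenvalue, applies to each of the first $j$ eigenfunctions. With $t$ a large negative power of $k$ and $p$ a large multiple of $\log k$, it approximates them to within any prescribed negative power of $k$, and $n=O(k)$.

Put $\epsilon:=k^{-2}j^{-P}/10$. By the min-max principle, we can thus arrange that the $j$th Galerkin eigenvalue of $-k^{-2}\Delta$ is within $\epsilon$ of the true one. Let $\mathcal N(\nu)$ be the number of Galerkin eigenvalues below $\nu$. By bisection, it suffices to find, for $O(\log k)$ given values $\nu_0\in(0,1)$, an integer between $\mathcal N(\nu_0-2\epsilon)$ and $\mathcal N(\nu_0+2\epsilon)$.

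\paragraph{A Hermitian version of the compression.}
We follow \S\S\ref{sec:modal}--\ref{sec:compress} with constant real $\nu>0$, $\gamma=\nu$, $q=1$, and $\Theta$ a large power of $k$. We need neither \eqref{eq:Sprime} nor a bound on $\cA^{-1}$.

The matrices $T$ are Hermitian, and we may take $X$ unitary and $\Lambda$ real. To see this, let $X=UR$ be a QR factorisation. Then $R\Lambda R^{-1}$ is triangular and within $\eta$ of the Hermitian matrix $U^*TU$, so $\|T-U(\Re\Lambda)U^*\|\le Cn\eta$. The change to the modal basis is now a congruence.

In place of \eqref{eq:abs}, choose $\nu$ uniformly in $[\nu_0,\nu_0+\epsilon]$. With probability at least $1/2$, all the denominators in Lemma \ref{lem:struct} have modulus at least $\epsilon/(4n^3)$, which is enough for Lemma \ref{lem:exp}. Binary searches in $j_1$ check this in $O(n^2\log n)$ operations, and we repeat on failure. The same searches count the negative entries of the diagonal cell blocks.

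Let $\cM$ be the Hermitian part of $\widetilde\cS$ plus a random multiple of the identity, of size at most $\delta$. Almost surely all the $\cM_Q$ are invertible. Moreover, $\cM$ is the exact Schur complement of a Hermitian form on $\Vh$ that differs from $a(v,v)$ by at most $\epsilon\|v\|_{L^2}^2/2$. The number of negative eigenvalues of this form is therefore an integer of the required kind. It equals the count for the cell blocks plus $\nneg(\cM)$, where $\nneg$ denotes the number of negative eigenvalues.

\paragraph{Computing the inertia.}
The rank-one terms of $\cM$ come in pairs $uv^*+vu^*$. In the proof of Lemma \ref{lem:tree} we thus have $V_o=U_o\mathsf P$, where the symmetric permutation matrix $\mathsf P$ exchanges the members of each pair. Eliminating either diagonal block of
\[
\begin{pmatrix}D&U_o\\U_o^*&-\mathsf P\end{pmatrix}
\]
and using Sylvester's law of inertia, we find that
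\[
\nneg(\cM_Q)=\sum_{Q'\text{ child of }Q}\nneg(\cM_{Q'})+\nneg\big(-\mathsf P(I+H_{oo})\big)-\nneg(-\mathsf P).
\]
The inertia of an invertible Hermitian matrix of order $m$ is found in $O(m^\omega)$ operations by recursive block elimination, after a random congruence that makes its leading minors nonzero. Hence $\nneg(\cM)$ is computed at the cost of the factorisation, which is $Ck^\omega\log^Ck\le Cj^{\omega/3}\log^Cj$. \qed

\end{document}
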